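# Inverse conductivity problem on Riemann surfaces: a corrected theorem and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkin and Michel proposed a scheme for recovering a conductivity $\sigma$ on a bordered Riemann surface from its Dirichlet-to-Neumann map. We show that their theorem is false as printed, already in genus zero. We then give a short proof of a corrected theorem with the same final conclusion. The reconstruction of $\sigma$ rests on compactness of the Cauchy transform, the Riemann–Lebesgue lemma and the Fourier transform of a Gaussian. It applies to every bordered Riemann surface and needs only $\sigma\in C^2$.

## 0. Introduction

### 0.1. Inverse conductivity problem

Let $X$ be a known bordered Riemann surface with unknown conductivity $\sigma>0$. A voltage $f$ on $bX$ produces a potential $U$ satisfying $d(\sigma d^cU)=0$ and $U|_{bX}=f$, where $d^c=i(\bar\partial-\partial)$. The problem of Gelfand and Calderón is to compute $\sigma$ from the map $\Lambda_\sigma f=\sigma d^cU|_{bX}$.

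For plane domains, R. Novikov [N] and Nachman [Na] solved it using Faddeev's growing solutions [Fa] and a $\bar\partial$-equation in the spectral parameter. Bukhgeim [B] found a second method, based on phases with a critical point.

Henkin and Michel [HM] stated an extension of the first method to Riemann surfaces. Henkin and Novikov [HN] corrected it by adding point sources in positive genus, and recovered $\sigma$ by stationary phase and a Vandermonde system. Polyakov [P] treats a variant of the problem. Uniqueness on surfaces was proved by Bukhgeim's method in [GT1], [GT2], [AGTU], [M].

### 0.2. Main results

Let $V=\{P=0\}\subset\mathbb C^2$ be a smooth connected curve of degree $d\ge2$, as in [HM]. The function $z_1$ is proper on $V$. Over the exterior of a large disc, $V$ consists of $d$ disjoint sheets $V_1,\dots,V_d$, on which $|z|$ is comparable to $|z_1|$.

Let $X\Subset V$ be a domain with $C^2$ boundary. Let $\sigma\in C^2(V)$ be positive and constant outside $X$. The data determine this constant (see Lemma 3.1), so we take it to be $1$.

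The holomorphic form $\omega=dz_1/P_{z_2}=-dz_2/P_{z_1}$ has no zeros. Local coordinates $t$ with $dt=\omega$ define an area measure $dm$ and a Laplacian $\Delta=4\partial_t\partial_{\bar t}$. For $\psi=\sqrt\sigma\,U$ the conductivity equation becomes
$$\Delta\psi=q\psi,\qquad q=\Delta\sqrt\sigma/\sqrt\sigma .$$
A *Faddeev type function* is a solution $\psi(\cdot,\lambda)$ on $V$ such that $\mu=e^{-\lambda z_1}\psi$ satisfies $\mu\to1$ and $|\bar\partial\mu|=O(1/|z|)$ at infinity.

A *Green function* on a domain $Y\supset\bar X$ is a kernel $G(x,y)$, continuous off the diagonal and with at most a logarithmic singularity there, such that $\Delta_xG=\delta_y$ and $\Delta_yG=\delta_x$. Put $B=\Lambda_\sigma-\Lambda_1$. For $h$ harmonic on $Y$, consider the equations
$$u(x)=h(x)+\int_XG(x,y)\,q(y)u(y)\,dm(y),\qquad u\in C(\bar X),\tag{0.1}$$
$$f(x)=h(x)+\int_{bX}G(x,y)\,Bf(y),\qquad f\in C(bX).\tag{0.2}$$

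For $\sigma\in C^3$, the theorem of [HM] makes four assertions.

- **I.** There is exactly one Faddeev type function for every $\lambda\in\mathbb C$.
- **II$_a$.** Its trace on $bX$ is the unique solution of an equation of the form (0.2).
- **II$_b$.** One has $\partial\psi/\partial\bar\lambda=b\,\bar\psi$, where $b(\lambda)$ is the limit at infinity of
$$\frac{\bar z_1}{\bar\lambda}\,e^{-\bar\lambda\bar z_1}\frac{\partial\psi}{\partial\bar z_1}.\tag{0.3}$$
- **II$_c$.** One obtains $\mu$, and hence $q$, as the unique solution of
$$\mu(z,\lambda)=1-\frac1{2\pi i}\int_{\mathbb C}b(\xi)e^{\bar\xi\bar z_1-\xi z_1}\overline{\mu(z,\xi)}\,\frac{d\xi\wedge d\bar\xi}{\xi-\lambda}.\tag{0.4}$$

**Assertions I, II$_b$ and II$_c$ are false** (Propositions 1.2 and 2.2). The theorem therefore cannot be proved at its printed strength. We prove the version below, which keeps the conclusion that $\sigma$ and $\psi$ can be reconstructed from $\Lambda_\sigma$.

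Call $\Phi\in\mathcal O(V)$ *adapted* to $x\in X$ if $d\Phi$ has only simple zeros in $\bar X$ and $x$ is the only multiple zero of $\Phi$ in $\bar X$. Such a function exists for every $x$ (Lemma 3.2).

**Theorem.**

**I.** *There is a closed set $E_\sigma\subset\mathbb C$ of measure zero, with $0\notin E_\sigma$, such that the Faddeev type function exists and is unique exactly when $\lambda\notin E_\sigma$.*

**II.** *Put $E=\{0\}\cup E_\sigma\cup E_1$, where $E_1$ corresponds to $\sigma\equiv1$. Then $\psi$ and $\sigma$ are obtained from $\Lambda_\sigma$ as follows.*

**II$_a$.** *For $\lambda\notin E$, the trace $\psi|_{bX}$ is the unique solution of the Fredholm equation (0.2), with $h=e^{\lambda z_1}$ and the Green function of Lemma 1.2.*

**II$_b$.** *For $\lambda\notin E$, expression (0.3) has a limit $b_j(\lambda)$ on each end $V_j$, and*
$$\frac{\partial\psi}{\partial\bar\lambda}=\sum_{j=1}^db_j\,\overline{\psi_j},\qquad b_j=\frac1{4\pi\bar\lambda}\int_{bX}h_j\,B\psi .$$
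*Here $\psi_j$ is the solution with $e^{-\lambda z_1}\psi_j\to\delta_{jk}$ on $V_k$, and $h_j$ is $\overline{\psi_j(\cdot,-\lambda)}$ computed for $\sigma\equiv1$.*

**II$_c$.** *Let $\Phi$ be adapted to $x\in X$. For all large $|\lambda|$, equation (0.2) with $h=e^{\lambda\Phi}$ and the explicit kernel (3.2) has a unique solution $f_\lambda$. If*
$$s(\lambda)=\int_{bX}e^{-\bar\lambda\bar\Phi}\,Bf_\lambda$$
*and $\Phi''=d^2\Phi/dt^2$, then*
$$q(x)=\frac{|\Phi''(x)|}{\pi^{5/2}}\lim_{R\to\infty}\frac1R\int_{|\lambda|>R^{1/4}}s(\lambda)\,e^{-|\lambda|^2/R^2}\,dm(\lambda).\tag{0.5}$$
*The Dirichlet problem for $\Delta-q$ then gives $\sqrt\sigma$ and $\psi$ on $X$. This reconstruction of $\sigma$ is valid with $V$ replaced by any open Riemann surface.*

*Remarks.*

The reconstruction of $\sigma$ is contained in §3 and does not use §§1–2. We use no result of [HM] or of its companion paper [H]. In particular, the kernel in II$_a$ is defined by its decay at infinity, not by the formulas of [H]. The bounds on $b$ stated in [HM] serve to solve (0.4), and we do not claim them.

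Equation (0.2) and its derivation are due to R. Novikov [N]. The small-$\lambda$ argument in §1 is close to the planar ones in [Na] and [LV]. For one end, II$_b$ is the classical equation of [BC] and [GN].

Part II$_c$ builds on [B]. The planar form of (3.2) appears in [NS]. Holomorphic Morse phases, and bounding the remainder by two Cauchy transforms, are as in [GT1], [GT2], [AGTU]. Those proofs need stationary phase, together with Carleman estimates or decay rates for oscillatory Cauchy transforms. Here one Gaussian average in $\lambda$ replaces these tools.

Averaging has been used before: over the centre of the phase in [BTW], [T], [CW], over rotations and frequencies to smooth the leading term in [T], and to bound remainders in higher dimensions in [HT]. Another recent proof of planar uniqueness is [Fe].

## §1. Faddeev type functions. Uniqueness and existence

**Proposition 1.1.** *Part I of the Theorem holds.*

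We treat each end as a piece of the plane. Rescale $z_1$ and $\lambda$, keeping $\lambda z_1$ fixed, so that $Y=\{|z_1|<1\}$ contains $\bar X$ and all branch points of $z_1$. Then $bY$ consists of $d$ unit circles $C_j$, which bound the ends $V_j$. We write $\zeta=z_1$ there.

For $f$ on $bY$, let $Df$ be the radial derivative of the solution of $\Delta u=qu$ in $Y$ with trace $f$. The operator $D$ is real and symmetric. It is nonnegative because $(Df,f)=\int_Y\sigma|\nabla(u/\sqrt\sigma)|^2dm$. Let $N:e^{in\theta}\mapsto|n|e^{in\theta}$ be the corresponding operator for the Laplacian in the disc, acting on each circle. Put $A=D-N$. A superscript $0$ refers to $\sigma\equiv1$.

The operator $A$ is bounded from $L^2(bY)$ to every $C^k(bY)$. Indeed, the difference of the two extensions of $f$ is harmonic on a collar $r\le|\zeta|\le1$ and vanishes on $|\zeta|=1$. On $|\zeta|=r$ it is $O(\|f\|_2)$, since the Poisson kernels are bounded there. Schwarz reflection gives the claim.

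For $\lambda\ne0$, Faddeev's planar Green function is
$$\Gamma_\lambda(\zeta)=\frac1{2\pi}\Big(\log|\lambda\zeta|+\gamma+\operatorname{Re}\sum_{n\ge1}\frac{(\lambda\zeta)^n}{n\cdot n!}\Big),$$
where $\gamma$ is Euler's constant. It is a real fundamental solution of the planar Laplacian, and
$$\bar\zeta\,\frac{\partial\Gamma_\lambda}{\partial\bar\zeta}=\bar\lambda\,\frac{\partial\Gamma_\lambda}{\partial\bar\lambda}=\frac{e^{\bar\lambda\bar\zeta}}{4\pi},\qquad \Gamma_\lambda(\zeta)=O\big(|e^{\lambda\zeta}|/|\zeta|\big)\quad(\zeta\to\infty).\tag{1.1}$$
The last bound is the classical asymptotics of the exponential integral [D, §6.12]. On each circle separately, put
$$S_\lambda g(\zeta)=\int_{|\xi|=1}\Gamma_\lambda(\zeta-\xi)g(\xi)\,|d\xi| .$$

**Lemma 1.1.** *Let $\lambda\neq0$, and let $a$ equal a constant $a_j$ on each $C_j$. Taking traces gives a bijection from the solutions of $\Delta\psi=q\psi$ on $V$ with $e^{-\lambda\zeta}\psi\to a_j$ on $V_j$ onto the solutions $f\in L^2(bY)$ of*
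$$(I-S_\lambda A)f=a\,e^{\lambda\zeta}.\tag{1.2}$$
*Moreover,*
$$\psi=a_je^{\lambda\zeta}+S_\lambda Af\quad\text{on }V_j.\tag{1.3}$$

*Proof.* Given $\psi$, extend $\psi|_{V_j}$ to a continuous function $u$ on $\mathbb C$ that is harmonic in the unit disc. Its radial derivative jumps by $Af$ across the circle. Hence $w=u-a_je^{\lambda\zeta}-S_\lambda Af$ is harmonic on $\mathbb C$ and is $o(|e^{\lambda\zeta}|)$. By the gradient estimate for harmonic functions, the entire functions $e^{-\lambda\zeta}\partial_\zeta w$ and $e^{-\lambda\zeta}\partial_\zeta\bar w$ tend to $0$. So $w$ is constant, and therefore zero. This gives (1.3) and (1.2).

Conversely, a solution $f$ of (1.2) is smooth. The right side of (1.3) has trace $f$, so its inner radial derivative is $Nf$ and its outer one is $Nf+Af=Df$. It therefore continues the solution in $Y$ with trace $f$ across $C_j$. By (1.1) it has the required limit. ∎

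*Proof of Proposition 1.1.* For $\lambda=0$, the maximum principle for $\psi/\sqrt\sigma$ shows that $\sqrt\sigma$ is the only Faddeev type function. For $\lambda\ne0$, the bound on $\bar\partial\mu$ follows from (1.1) and (1.3). So existence and uniqueness hold exactly when $I-S_\lambda A$ is invertible.

Being smoothing, $A$ is of trace class. Thus $\det(I-S_\lambda A)$ is real analytic on $\mathbb C\setminus\{0\}$. Let $E_\sigma$ be its zero set. It suffices to show that there are no zeros near $0$.

Let $\Pi$ take the mean value on each circle, and put $\ell=-\log|\lambda|-\gamma$, so that $\ell\ge1$ for small $\lambda$. The Fourier series of $\log|1-e^{i\theta}|$ gives
$$S_\lambda=-(2N+\Pi/\ell)^{-1}+Q_\lambda,\qquad\|Q_\lambda\|_{L^2\to C^1}=O(|\lambda|).$$
If $f=S_\lambda Af$, then
$$(D+N+\Pi/\ell)f=(2N+\Pi/\ell)Q_\lambda Af .$$
Pairing with $f$ and using $D\ge0$, we get $\|f\|_2^2/\ell\le C|\lambda|\,\|f\|_2^2$. Hence $f=0$ for small $\lambda$. ∎

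**Lemma 1.2.** *For $\lambda\notin E_1\cup\{0\}$ there is a Green function $G$ on $Y$, independent of $\sigma$, for which the solutions of (0.1) with $h=e^{\lambda z_1}$ are exactly the restrictions of Faddeev type functions.*

*Proof.* Let $G_Y$ be the Dirichlet Green function of $Y$, and let $p_y$ be the radial derivative of $G_Y(\cdot,y)$ on $bY$. Put $f_y=(I-S_\lambda A^0)^{-1}S_\lambda p_y$. In $Y$, define $G(\cdot,y)$ as $G_Y(\cdot,y)$ plus the harmonic extension of $f_y$. On the ends, define it as $S_\lambda(A^0f_y+p_y)$.

As in Lemma 1.1, the traces and radial derivatives agree on $bY$. So $\Delta_xG=\delta_y$ on $V$ and $G=o(|e^{\lambda z_1}|)$. Since $p_y$ is harmonic in $y$, we also have $\Delta_yG=\delta_x$ in $Y$.

The right side of (0.1) extends any solution to a Faddeev type function. Conversely, for a Faddeev type function, the difference of the two sides of (0.1) is harmonic on $V$ and is $o(|e^{\lambda z_1}|)$. It vanishes because $\lambda\notin E_1$. ∎

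**Proposition 1.2** (The exceptional set cannot be removed). *Let $V=\{z_1^2-z_2^2=1\}$, $\sigma\equiv1$ and $\lambda=i\kappa$, where $\kappa$ is a real zero of the Bessel function $J_0$. Then there are infinitely many Faddeev type functions.*

*Remark.* This conic satisfies all the hypotheses of [HM], with genus $0$ and $d=2$.

*Proof.* Write $z_1=(w+w^{-1})/2$ and $z_2=(w-w^{-1})/2$ with $w\in\mathbb C^*$. The period of $e^{\lambda z_1}dw/w=e^{\lambda z_1}dz_1/z_2$ on $|w|=1$ is $2\pi iJ_0(\kappa)=0$. So this form has a primitive $F\in\mathcal O(V)$.

On $V_j$, the function $v=e^{-\lambda\zeta}F$ satisfies $v'+\lambda v=1/z_2=O(1/\zeta)$. The nonnegative part $v_+$ of its Laurent series therefore satisfies $v_+'+\lambda v_+=0$. Hence
$$F=c_j+O(|e^{\lambda\zeta}|/|\zeta|)\quad\text{on }V_j$$
for some constants $c_1,c_2$.

Choose $\alpha\ne0$ with $\operatorname{Re}\alpha(c_1-c_2)=0$, and put $u=\operatorname{Re}\alpha(F-c_1)$. This is a nonzero harmonic function. Both $e^{-\lambda z_1}u$ and $\bar\partial(e^{-\lambda z_1}u)$ are $O(1/|z|)$. Thus $e^{\lambda z_1}+cu$ is a Faddeev type function for every $c\in\mathbb C$. ∎

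## §2. Equation $\partial\psi/\partial\bar\lambda=\sum_jb_j\overline{\psi_j}$

**Proposition 2.1.** *For $\lambda\notin E$ the limits $b_j$ exist, the equation in the title holds, and*
$$4\pi\bar\lambda\,b_j=\int_Xh_j\,q\psi\,dm.\tag{2.1}$$

*Proof.* Let $f=\psi|_{bY}$, and let $1_j$ be the indicator function of $C_j$. Differentiating (1.3) in $\bar\zeta$ and using (1.1), we see that $b_j$ exists and
$$4\pi\bar\lambda\,b_j=\int_{C_j}e^{-\bar\lambda\bar\xi}Af\,|d\xi| .$$
Differentiating (1.2) in $\bar\lambda$ now gives
$$(I-S_\lambda A)\,\partial_{\bar\lambda}f=\sum_jb_j1_je^{\bar\lambda\bar\zeta}.$$
Since $S_\lambda$ and $A$ are real, the solution is $\sum_jb_j\overline{\psi_j}|_{bY}$. The identity passes to $Y$ by the Dirichlet problem and to the ends by (1.3).

The transpose of $S_\lambda$ is $S_{-\lambda}$, and $A^0$ is symmetric. Hence $E_1=-E_1$, so $h_j$ is defined and $(I-S_{-\lambda}A^0)h_j=1_je^{-\bar\lambda\bar\zeta}$. Using $S_\lambda Af=f-e^{\lambda\zeta}$ and $A^0e^{\lambda\zeta}=0$, we obtain
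$$4\pi\bar\lambda\,b_j=\int_{bY}h_j\,(Af-A^0S_\lambda Af)\,|d\xi|=\int_{bY}h_j\,(D-D^0)f\,|d\xi| .$$
Green's formula turns this into (2.1). ∎

**Proposition 2.2** (Failure of the printed II$_b$ and II$_c$).

*i) For each $\lambda\notin E_1\cup\{0\}$ there is a smooth $\sigma$ with $\lambda\notin E_\sigma$ and $b_1(\lambda)\ne b_2(\lambda)$.*

*ii) Suppose that $z_1$ is not injective on $X$, as is always the case in [HM, §3]. Then there is a smooth $\sigma$ for which no Faddeev type function is given on $X$ by a uniquely solvable equation (0.4), whatever $b$ is.*

*Proof.* i) Take $\sqrt\sigma=1+\varepsilon\rho$ with real $\rho\in C_c^\infty(X)$. For small $\varepsilon$, Lemma 1.2 and the Neumann series give $\lambda\notin E_\sigma$ and $\psi=e^{\lambda z_1}+O(\varepsilon)$ on $X$. Put $h=h_1-h_2$. By (2.1),
$$4\pi\bar\lambda(b_1-b_2)=\varepsilon\int_X\rho\,\Delta(e^{\lambda z_1}h)\,dm+O(\varepsilon^2).$$
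The harmonic function $h$ is not holomorphic, because on $V_1$ the function $e^{\lambda\zeta}h=e^{\lambda\zeta-\bar\lambda\bar\zeta}+o(1)$ is bounded and has no limit. So the real analytic function $\Delta(e^{\lambda z_1}h)=4\,\partial_te^{\lambda z_1}\,\partial_{\bar t}h$ does not vanish identically on $X$. Choose $\rho$ so that the integral is nonzero.

ii) Choose disjoint discs $W_1,W_2\subset X$ that $z_1$ maps biholomorphically onto the same disc. Take $\sqrt\sigma=1+\rho$ with $0\le\rho\in C_c^\infty(W_1)$ and $\rho\not\equiv0$.

Equation (0.4) involves $z$ only through $z_1$, so a unique solution depends only on $z_1$. Since $\psi$ is harmonic outside $\operatorname{supp}\rho$, in particular on $W_2$, it would be harmonic on $W_1$ and hence on $V$. Then $q\psi=0$, so $\psi$ vanishes on an open set and therefore everywhere. This contradicts $\mu\to1$. ∎

## §3. Reconstruction of $\psi$ and $\sigma$ from the Dirichlet-to-Neumann data

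In this section $V$ may be any open Riemann surface, and $X\Subset Y\Subset V$. We use two classical facts.

**(a)** There is a holomorphic 1-form $\omega=dt$ on $V$ without zeros. For each $x\in V$ there is a holomorphic function whose only zero is a simple zero at $x$ [Fo, §26].

**(b)** There is a Cauchy kernel: a function $K(x,y)$, holomorphic off the diagonal of $V\times V$, such that $K(x,y)-1/(t(x)-t(y))$ is holomorphic near the diagonal [BS]. This is an additive Cousin problem on the Stein manifold $V\times V$ [Hö, §5.5].

For a plane curve one may simply take
$$K(x,y)=\frac{P(y_1,x_2)}{(x_1-y_1)(x_2-y_2)} .$$

For $f\in C(bX)$, let $u_f$ be the solution of $\Delta u=qu$ in $X$ with trace $f$. It exists and is unique, and $\|u_f\|_\infty\le C\|f\|_\infty$, because $u_f/\sqrt\sigma$ solves the conductivity equation.

**Proposition 3.1** (Boundary equation). *For any Green function $G$, equation (0.2) is a Fredholm equation of the second kind. Taking traces gives a bijection from the solutions of (0.1) onto those of (0.2).*

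**Lemma 3.1.** *The operator $B$ extends boundedly to $C(bX)$ in the supremum norm. For $h$ harmonic near $\bar X$,*
$$\int_{bX}h\,Bf=\int_Xh\,qu_f\,dm.\tag{3.1}$$

*Proof.* Let $v$ be $u_f$ minus the harmonic extension of $f$. Then $\Delta v=qu_f$ and $v|_{bX}=0$. The $W^{2,p}$ estimate for the Dirichlet problem [GiT, Ch. 9], with $p>2$, gives $\|v\|_{C^1(\bar X)}\le C\|f\|_\infty$. Since $\sigma=1$ and $d\sigma=0$ on $bX$, we have $Bf=d^cv|_{bX}$. Green's formula gives (3.1). ∎

*Remark.* If $\sigma=c$ outside $X$, then $\Lambda_\sigma-c\Lambda_1$ is bounded in the supremum norm. The operator $\Lambda_1$ is not, since its quadratic form controls the $H^{1/2}$ seminorm. This determines $c$ from the data.

*Proof of Proposition 3.1.* For $x\in Y\setminus\bar X$, apply (3.1) to $G(x,\cdot)$:
$$\int_{bX}G(x,\cdot)\,Bf=\int_XG(x,\cdot)\,qu_f\,dm .$$
Both sides are continuous in $x$, so the identity holds on $bX$. The operator in (0.2) is compact because $G$ is weakly singular.

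Thus (0.2) says that the harmonic function $u_f-h-\int_XG\,qu_f\,dm$ has zero trace. This is equivalent to (0.1) for $u_f$. Finally, every solution of (0.1) satisfies $\Delta u=qu$, so it is of the form $u_f$. ∎

Now let $\Phi\in\mathcal O(V)$ be nonconstant, and put $e_\lambda=e^{\lambda\Phi-\bar\lambda\bar\Phi}$, so that $|e_\lambda|=1$. The Cauchy transform
$$Tg(x)=\frac1{2\pi}\int_YK(x,y)g(y)\,dm(y)$$
is weakly singular, hence compact on $L^2(Y)$. It satisfies $2\partial_{\bar t}T=I$ and $2\partial_tT^*=-I$. Therefore $-e^{\lambda\Phi}\,T\,e_{-\lambda}\,T^*e^{-\bar\lambda\bar\Phi}$ is a right inverse of $\Delta$. Its kernel is
$$G_\lambda(x,y)=-\frac{e^{\lambda\Phi(x)-\overline{\lambda\Phi(y)}}}{4\pi^2}\int_YK(x,p)\,\overline{K(y,p)}\,e_{-\lambda}(p)\,dm(p).\tag{3.2}$$
The singularity is at most logarithmic, and $\overline{G_\lambda(y,x)}=G_{-\lambda}(x,y)$. So $G_\lambda$ is a Green function.

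**Proposition 3.2** (Large $\lambda$). *For all large $|\lambda|$, equation (0.2) with $G=G_\lambda$ and $h=e^{\lambda\Phi}$ has a unique solution, and*
$$\Big|s(\lambda)-\int_Xe_\lambda q\,dm\Big|\le\nu(\lambda)^2+\nu(-\lambda)^2,\qquad\nu(\lambda)=\|T^*(e_\lambda q)\|_{L^2(Y)}.\tag{3.3}$$

*Proof.* By Proposition 3.1 we may work with (0.1). Put $\mu=e^{-\lambda\Phi}u$ and $\eta=T^*(e_\lambda q\mu)$. Then (0.1) is equivalent to
$$\mu=1-T(e_{-\lambda}\eta),\qquad \eta+(T^*e_\lambda qT)(e_{-\lambda}\eta)=T^*(e_\lambda q).$$
An $L^2$ solution of (0.1) is automatically continuous, so it suffices to solve for $\eta\in L^2(Y)$.

For $g\in L^1(Y)$, the image of $g\,dm$ under $\Phi$ is absolutely continuous. So $\int e_\lambda g\,dm\to0$ as $\lambda\to\infty$, by the Riemann–Lebesgue lemma. Thus multiplication by $e_\lambda q$ is uniformly bounded and tends to $0$ in the weak operator topology. Approximating $T$ by operators of finite rank, we get $\|T^*e_\lambda qT\|\to0$. For large $|\lambda|$ the Neumann series therefore gives a unique $\eta$, and $\|\eta\|\le2\nu(\lambda)$.

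By (3.1), and since $q$ is real,
$$s(\lambda)=\int_Xe_\lambda q\mu\,dm=\int_Xe_\lambda q\,dm-\big(e_{-\lambda}\eta,\;T^*(e_{-\lambda}q)\big)_{L^2(Y)} .$$
The last term has modulus at most $2\nu(\lambda)\nu(-\lambda)$. ∎

**Proposition 3.3** (Reconstruction formula). *If $\Phi$ is adapted to $x$, then (0.5) holds.*

*Proof.* Consider the Gaussian average
$$\langle F\rangle_R=\frac1{\pi R^2}\int_{\mathbb C}F(\lambda)e^{-|\lambda|^2/R^2}dm(\lambda),\qquad\text{for which}\quad\langle e^{\lambda w-\bar\lambda\bar w}\rangle_R=e^{-R^2|w|^2}.$$
We apply it to the terms of (3.3).

*The main term.* We have
$$R\,\Big\langle\int_Xe_\lambda q\,dm\Big\rangle_R=R\int_Xq\,e^{-R^2|\Phi|^2}dm .$$
The part of $X$ away from the zeros of $\Phi$ contributes an exponentially small amount. Each simple zero contributes $O(1/R)$. Near $x$, take $t(x)=0$, so that $\Phi=\frac12\Phi''(x)t^2+O(t^3)$, and substitute $t=\tau/\sqrt R$. By dominated convergence the limit is
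$$q(x)\int_{\mathbb C}e^{-|\Phi''(x)|^2|\tau|^4/4}\,dm(\tau)=\frac{\pi^{3/2}q(x)}{|\Phi''(x)|}.\tag{3.4}$$

*The remainder.* Put $H(y,y')=\Phi(y)-\Phi(y')$ and $k(y,y')=\int_Y|K(y,p)K(y',p)|\,dm(p)$. Expanding the square in $\nu^2$ and using $e^{-a^2}\le a^{-3/2}$ for $a>0$, we get
$$\langle\nu^2\rangle_R\le C\iint_{X\times X}k\,e^{-R^2|H|^2}\le CR^{-3/2}\iint_{X\times X}k\,|H|^{-3/2}.\tag{3.5}$$
The kernel $k$ has a logarithmic singularity, so $k\in L^6(X\times X)$.

Near each point of $\bar X$, the function $\Phi$ is a constant plus a local coordinate or its square. So near each of its zeros in $\bar X\times\bar X$, the function $H$ has one of the forms
$$u-v,\qquad u-v^2,\qquad u^2-v,\qquad (u-v)(u+v).$$
In suitable holomorphic coordinates these are $w_1$ or $w_1w_2$. Hence $|H|^{-9/5}$ is integrable. By Hölder's inequality the last integral in (3.5) is finite, and $R\langle\nu^2\rangle_R\to0$.

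Finally, for large $R$, inequality (3.3) holds on $|\lambda|>R^{1/4}$. Since $\int_Xe_\lambda q\,dm$ is bounded, omitting the disc $|\lambda|\le R^{1/4}$ changes the main term by $O(R^{-1/2})$. Together with (3.4), this gives (0.5). ∎

**Lemma 3.2.** *Every $x\in X$ has an adapted function.*

*Proof.* By (a), choose $\varphi\in\mathcal O(V)$ whose only zero is a simple zero at $x$. Let $Z$ be the finite set consisting of $x$ and the zeros of $d\varphi$ in $\bar X$. A generic linear combination $\chi$ of the functions that (a) provides for the points of $Z$ has $d\chi\ne0$ on $Z$. Let $c\in\mathbb C$ be a regular value of the nonconstant meromorphic function $F=-d\varphi/(\varphi\,d\chi)$. Then
$$d(\varphi e^{c\chi})=e^{c\chi}(d\varphi+c\varphi\,d\chi)=e^{c\chi}\varphi\,(c-F)\,d\chi .$$
This form does not vanish at $x$. At any of its zeros in $\bar X$ we have $d\chi\ne0$, since otherwise $d\varphi$ and $d\chi$ would vanish together. So these zeros are simple, and $\Phi=(\varphi e^{c\chi})^2$ is adapted. ∎

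*Remark.* On a plane curve, the equation of the tangent line, $\Phi(z)=dP_x(z-x)$, is adapted for all but finitely many $x$. One only has to avoid bitangents and tangents parallel to an inflectional tangent.

*Proof of the Theorem.* Part I is Proposition 1.1. Part II$_a$ follows from Lemma 1.2 and Proposition 3.1. Part II$_b$ follows from Proposition 2.1 and (3.1).

Propositions 3.2 and 3.3, with Lemma 3.2, give $q$ at every point of $X$. Then $\sqrt\sigma=u_1$, and $\psi|_X=u_f$ for the trace $f$ found in II$_a$. Once $\sigma$ is known, Lemma 1.1 also gives $\psi$ on all of $V$ for every nonzero $\lambda\notin E_\sigma$, while $\psi(\cdot,0)=\sqrt\sigma$. ∎
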